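# The Complete Leading Correction to the Ohta-Jasnow-Kawasaki Theory in High Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ohta-Jasnow-Kawasaki theory of phase ordering discards the nonlinear term in the equation for curvature-driven wall motion. Emmott restored this term with a coefficient $\lambda$ and calculated the pair correlation function to first order in $\lambda$ at large dimension $d$. The physical equation, however, has $\lambda=1$. We show that only finitely many diagrams contribute at each order in $1/d$, and obtain the leading correction to all orders in $\lambda$. At equal times it is of order $1/d^2$, and it contains a second-order term that reverses the sign of the correction to the wall density. At a fixed ratio of the two times the relative correction is of order $1/d$, and first-order theory misses it entirely.

## I. Introduction

After a quench to low temperature, a system with a non-conserved scalar order parameter breaks up into domains whose walls move with a velocity equal to their curvature [1,2]. The late-time pattern is statistically self-similar. The standard approximation for its correlation functions is that of Ohta, Jasnow and Kawasaki (OJK) [3]. They represent the walls as the zeros of an auxiliary field $m$ and linearise the equation for $m$, which then stays Gaussian.

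The OJK pair correlation function lies close to simulation data, and slightly above them [4], although the measured auxiliary field is not Gaussian [5]. Liu and Mazenko [6] and Bray and Humayun [7] argued that the theory should be exact as $d\to\infty$. De Siena and Zannetti [8] pointed to $1/d$ as a possible parameter for a systematic expansion. The large-$d$ expansion of Ref. [6] is made within an approximate closure, while Mazenko's later theory [9] is ordered by cumulants and has no small parameter.

The closest earlier work is that of Emmott [10], who multiplied the discarded term by $\lambda$ and found that the term linear in $\lambda$ changes the correlation function by $O(1/d^2)$. That paper notes that the physical correction requires a sum over all orders in $\lambda$, which might change the dependence on $d$, and leaves the sum open.

The main result of the present paper, Eq. (20), is this sum at leading order in $1/d$. It has three consequences.

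- At equal times the complete correction is $O(1/d^2)$ and is exactly quadratic in $\lambda$. The wall density is $1+1/d^2$ times its OJK value, where first-order theory gives $1-1/d^2$.
- At fixed $t_1/t_2\ne1$ the relative correction is $(t_1-t_2)^2/[4d(t_1+t_2)^2]$. This exceeds the first-order term by a power of $d$.
- The result satisfies an exact sum rule for curvature-driven motion, which the first-order result violates.

We also find the leading non-Gaussian term in the distribution of $m$, a second question left open in Ref. [10].

The expansion is formal in the sense usual for $1/d$ and $1/n$ expansions. We bound the order of every diagram and evaluate all those that contribute, but we do not bound the remainder of the infinite series.

Section II recalls the OJK theory and the first-order result. Section III derives the power counting, evaluates the diagrams and examines special cases. Section IV discusses the results.

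## II. The OJK Theory

Write the order parameter as $\phi=\operatorname{sgn}m$, and let $\mathbf n=\nabla m/|\nabla m|$. The level surfaces of $m$ move by curvature if [3]

$$\partial_t m=\nabla^2m-n_in_j\,\partial_i\partial_jm. \tag{1}$$

Following Ref. [10], we embed this equation in the family

$$\partial_t m=D\nabla^2m-\lambda Q[m],\qquad Q[m]=\Big(n_in_j-\frac{\delta_{ij}}d\Big)\partial_i\partial_jm, \tag{2}$$

where $D=1-1/d$. The OJK theory is $\lambda=0$, and Eq. (1) is $\lambda=1$. The initial field is Gaussian white noise. We seek $C=\langle\phi(\mathbf x+\mathbf r,t_1)\,\phi(\mathbf x,t_2)\rangle$ in the scaling regime.

Define

$$\beta=\frac{t_1-t_2}{t_1+t_2},\qquad z=\frac{r^2}{2D(t_1+t_2)},\qquad \gamma=(1-\beta^2)^{d/4}e^{-z/2},\qquad \sigma^2=1-\gamma^2. \tag{3}$$

At $\lambda=0$ the normalised correlator of $m$ is $\gamma$, and

$$C_0=\frac2\pi\sin^{-1}\gamma. \tag{4}$$

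In these variables Emmott's coefficient of $\lambda$ is

$$C_1=\frac{4\gamma}{\pi Dd^2\sigma^3}\Big\{\beta^2\big[1-(1-\beta^2)\gamma^2+2z\gamma^2\big]+\tfrac12(1+\beta^2)z^2\gamma^2\Big\}. \tag{5}$$

We take $d\to\infty$ at fixed $z$, with $\gamma$ bounded away from 1. For $\beta=O(d^{-1/2})$, $\gamma$ is of order one. For fixed $\beta\ne0$ it is exponentially small. We treat both regimes together.

## III. Perturbation Theory

### A. The scaling solution

Put $\ell^2=4Dt$, $\mu=\lambda/D$ and $M=t^{d/4}m$. Equation (2) becomes

$$(4t\partial_t-d-\ell^2\nabla^2)M=-\mu\,\ell^2Q[M]. \tag{6}$$

We measure wavevectors in units of $1/\ell$ and write $\kappa=k^2/d$.

Expand $M$ in Wick-ordered powers of the initial noise, and call the linear term $U$. Its mode $U_{\mathbf k}$ is the initial amplitude times $t^{d/4}\exp[-k^2/4+f(\kappa)]$, where $f$ is to be determined. Since $Q$ is homogeneous of degree one, we may normalise $\langle U^2\rangle=1$. Then $M=U+\psi$, with

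$$\psi=\sum_{n=3,5,\dots}\int\Phi_n(\mathbf k_1,\dots,\mathbf k_n)\,:\!U_{\mathbf k_1}\cdots U_{\mathbf k_n}\!:\,e^{i\sum_v\mathbf k_v\cdot\mathbf x/\ell}. \tag{7}$$

Let $Q_n$ denote the corresponding kernels of $\ell^2Q[M]$. Using $4t\partial_t\mathbf k=2\mathbf k$ in Eq. (6), we obtain

$$\Sigma(\kappa)\equiv4\kappa f'(\kappa)=-\mu Q_1, \tag{8}$$

$$\Big[(n-1)d+2\sum_{v<w}\mathbf k_v\!\cdot\mathbf k_w+2\sum_v\mathbf k_v\!\cdot\frac{\partial}{\partial\mathbf k_v}+\sum_v\Sigma(\kappa_v)\Big]\Phi_n=-\mu Q_n,\qquad n\ge3. \tag{9}$$

We call $\Sigma$ the self-energy, and the inverse of the bracket in Eq. (9) a propagator. A propagator is $1/[(n-1)d]$ times a power series in $1/d$ and in

$$x_{vw}=\mathbf k_v\cdot\mathbf k_w/d\qquad(v\ne w).$$

Appendix B shows that this series is the large-$d$ expansion of the time integrals generated by iterating Eq. (2).

The Wick expansion of $Q$ is derived in Appendix A. It has one vertex with $2j+3$ incoming legs for each $j\ge0$:

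$$\frac{(\mathbf K_1\!\cdot\mathbf K_3)(\mathbf K_2\!\cdot\mathbf K_3)-(\mathbf K_1\!\cdot\mathbf K_2)K_3^2/d}{(d+2)(d+4)\cdots(d+2j+2)}\;\prod_{i=1}^j\mathbf K_{2i+2}\cdot\mathbf K_{2i+3}. \tag{10}$$

Each leg is either a factor $U$, which we call a leaf, or a factor $\psi$. Iteration produces trees, and averaging joins their leaves by Gaussian lines, as in Wyld's method [11]. Two restrictions hold:

1. No line joins two leaves of the same vertex, because the vertex is Wick ordered.
2. At least three lines exit from any subtree that represents $\psi$, because the one-line part is already in $U$.

A diagram for $\Sigma$ is a tree with one open line. To calculate $C$, we expand $\operatorname{sgn}(U+\psi)$ in powers of $\psi$ at both observation points. A line may now also end at an observation point, where it differentiates the sign function. The remaining average is

$$S_{ab}=\langle\operatorname{sgn}^{(a)}(U_1)\operatorname{sgn}^{(b)}(U_2)\rangle .$$

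A line with both ends on the side of one observation point carries a standard Gaussian wavevector. A line connecting the two sides carries a factor $\gamma$. Its wavevector is $\theta_1^{1/2}\mathbf p$ on one side and $\theta_2^{1/2}\mathbf p$ on the other, where

$$\theta_{1,2}=1\pm\beta,\qquad \mathbf p\ \text{is Gaussian with unit covariance and mean } i\boldsymbol\zeta,\qquad\zeta^2=z. \tag{11}$$

These weights are multiplied by factors $e^{f}$, which we expand. Every diagram for $C$ contains a factor $\gamma$. Indeed, if no line connects the two sides, then $a$ and $b$ are even, and $S_{ab}$ is odd in $\gamma$.

### B. Counting powers of $d$

A vertex is $d$ times a polynomial in the $x_{vw}$ and $\kappa_v$ with bounded coefficients, and a propagator supplies a factor $1/d$. A diagram for $C$ has one propagator per vertex, and a diagram for $\Sigma$ has one fewer. It therefore remains to estimate averages of monomials.

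Consider a diagram with $N$ lines, counting the open line if there is one. Represent each of its monomials by a graph whose *nodes* are these lines. Draw an edge $vw$ for each factor $x_{vw}$, and a loop for each $\kappa_v$. Let the rank $R$ be the number of nodes minus the number of connected components. Let $E$ be the number of edges that are not loops.

*(a) The average of the monomial is $O(d^{-R})$, and also $O(d^{-E/2})$.*

Wick's theorem splits the edges into closed trails, and open trails that end on the means $i\boldsymbol\zeta$. A closed trail with $e$ edges gives $d^{1-e}$ and has rank at most $e-1$. An open trail gives $O(d^{-e})$ and has rank at most $e$. The rank of a union is at most the sum of the ranks, which gives the first bound.

The second bound follows because a closed trail cannot contain exactly one edge that is not a loop. The open line of $\Sigma$ has fixed length, but isotropy allows us to average over its direction. This differs from a Gaussian average only by a bounded factor.

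*(b) No node is isolated.*

Call a leaf *free* if the other end of its line does not lie within another leg of the same vertex. Every line has a free leaf. This is immediate if it has only one leaf. If it has two and neither is free, each lies within a leg of the other's vertex. In a tree this forces the two vertices to coincide, contrary to restriction 1.

Let line $v$ have a free leaf. In Eq. (10), $\mathbf k_v$ is dotted into the total wavevector of another leg. That wavevector does not contain $\mathbf k_v$, so an edge $vw$ results.

The only exception arises when the leaf is leg 3 of the trace term, which supplies $\kappa_v/d$. We write this factor as $\langle x_{vo}^2\rangle$, where $\mathbf k_o$ is an auxiliary standard Gaussian vector, and add the node $o$ to the graph. Propagators and line weights add edges or rescale monomials, and never remove edges.

*(c) The rank is at least $(N+1)/2$.*

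Every tree has a vertex whose legs are all leaves. By restriction 1 these leaves lie on distinct lines. The vertex supplies either $x_{13}x_{23}$ or $x_{12}\kappa_3/d$. In the first case the graph has a component with at least three nodes. In the second it has at least $N+1$ nodes. Since (b) gives every component at least two nodes, $R\ge(N+1)/2$ in both cases.

Combining these statements,

$$\text{diagram for }C=O(\gamma\,d^{-R}),\qquad \text{diagram for }\Sigma=O(d^{1-R}),\qquad R=\Big\lceil\frac{N+1}2\Big\rceil. \tag{12}$$

A diagram with $N$ lines has at most $2N$ leaves, and hence fewer than $N$ vertices. Only finitely many diagrams therefore contribute at any order in $1/d$. By the second bound in (a), each contributes finitely many monomials.

By induction, each coefficient of $\Sigma$ is a polynomial in $\kappa$, and by (b) it vanishes at $\kappa=0$. The coefficients of $f$ are thus also polynomials, which justifies the treatment of $e^f$ above.

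All diagrams have $N\ge3$. Those with $N\ge4$ contribute $O(d^{-2})$ to $\Sigma$ and $O(\gamma d^{-3})$ to $C$, *whatever their order in $\lambda$*. Restrictions 1 and 2 leave three diagrams with $N=3$:

- for $\Sigma$, two cubic vertices joined by a propagator and two lines (the sunset diagram);
- for $C$, one cubic vertex whose three lines end at the observation points;
- for $C$, two cubic vertices, each attached to an observation point, joined by three lines.

The same topologies appear, with a different vertex, in Ref. [9].

Every monomial in these diagrams already has rank at least two. We may therefore drop corrections of relative order $1/d$ in its coefficient, and by (a) we may drop monomials with $E\ge5$. To this accuracy, Eqs. (9) and (10) give

$$\Phi_3=-\frac{\mu V}{6d^2}\Big(1-\frac sd+\frac{s^2}{d^2}\Big), \tag{13}$$

where

$$V(\mathbf k_1,\mathbf k_2,\mathbf k_3)=\sum_{\rm cyclic}\Big[(\mathbf k_1\!\cdot\mathbf k_3)(\mathbf k_2\!\cdot\mathbf k_3)-\frac{(\mathbf k_1\!\cdot\mathbf k_2)k_3^2}d\Big],\qquad s=\sum_{v<w}\mathbf k_v\!\cdot\mathbf k_w.$$

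### C. The self-energy

Let $\mathbf k$ be the open wavevector, and let $\mathbf p,\mathbf q$ be the two internal ones. Put

$$a=\mathbf k\cdot\mathbf p,\qquad b=\mathbf k\cdot\mathbf q,\qquad c=\mathbf p\cdot\mathbf q,$$

so that $s=a+b+c$. There are six ways to contract the two outer leaves with $\Phi_3$. Equation (8) gives

$$\Sigma=\frac{\mu^2}{d^3}\Big\langle V_{\rm in}V_{\rm out}\Big(1-\frac sd+\frac{s^2}{d^2}\Big)\Big\rangle, \tag{14}$$

with

$$V_{\rm in}=V(\mathbf k,\mathbf p,\mathbf q)=\Big(ab-\frac{ck^2}d\Big)+\Big(ac-\frac{bp^2}d\Big)+\Big(bc-\frac{aq^2}d\Big),$$

$$V_{\rm out}=V(\mathbf k+\mathbf p+\mathbf q,-\mathbf p,-\mathbf q)\simeq(p^2+a)(q^2+b)-c^2 .$$

We have dropped the trace terms of $V_{\rm out}$, which carry an extra factor $1/d$.

Each bracket in $V_{\rm in}$ is linear in two of the vectors and a traceless quadratic in the third. Its average against $1$, $a$, $b$, $c$, $a^2$, $b^2$ or $c^2$, multiplied by any function of the lengths, vanishes by parity or by tracelessness. The nonzero averages are, at leading order,

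$$\langle V_{\rm in}\,ab\rangle=\kappa^2d^2,\qquad\langle V_{\rm in}\,ac\rangle=\langle V_{\rm in}\,bc\rangle=\kappa d^2 .$$

We thus need only the part of $V_{\rm out}(1-s/d+s^2/d^2)$ that is quadratic in $a,b,c$. In it we may set $p^2=q^2=d$, and it becomes

$$ab-c^2-(a+b)s+s^2=ab+ac+bc .$$

It follows that

$$\Sigma=\frac{\mu^2}{d}\,\kappa(\kappa+2)+O(d^{-2}),\qquad f=\frac{\mu^2}{8d}(\kappa^2+4\kappa)+O(d^{-2}). \tag{15}$$

### D. The correlation function

The correlator of $U$ is

$$\langle U_1U_2\rangle=\gamma\,\frac{\langle e^{f(\theta_1\kappa)+f(\theta_2\kappa)}\rangle_z}{\langle e^{2f(\kappa)}\rangle_0},\qquad\kappa=p^2/d,$$

where the subscript gives the value of $\zeta^2$ in Eq. (11). From Eq. (15),

$$f(\theta_1\kappa)+f(\theta_2\kappa)=\frac{\mu^2}{4d}\big[(1+\beta^2)\kappa^2+4\kappa\big]+O(d^{-2}).$$

The mean $i\boldsymbol\zeta$ lowers $\langle\kappa\rangle$ by $z/d$, and lowers $\langle\kappa^2\rangle$ by $2z/d+O(d^{-2})$. Hence

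$$\langle U_1U_2\rangle=\gamma\Big[1+\frac{\mu^2\beta^2}{4d}-\frac{3\mu^2z}{2d^2}+O(d^{-3}+\beta^2d^{-2})\Big]. \tag{16}$$

The terms of order $d^{-2}$ in $f$ and $f^2$ cancel between numerator and denominator, up to a factor $O(\beta^2+1/d)$. They are therefore covered by the stated error. The diagram without vertices contributes $(2/\pi)\sin^{-1}\langle U_1U_2\rangle$ to $C$.

The one-vertex diagram is evaluated in Appendix C. It equals $\lambda C_1$, in exact agreement with Eq. (5).

For the two-vertex diagram we need $\langle V^2\rangle=3d^2+O(d)$. Since $V$ is homogeneous of degree four, Eq. (13) gives

$$\langle\psi_1\psi_2\rangle=3!\,\gamma^3\Big(\frac{\mu}{6d^2}\Big)^2(\theta_1\theta_2)^2\,3d^2=\frac{\mu^2}{2d^2}(1-\beta^2)^2\gamma^3. \tag{17}$$

In particular $\langle\psi^2\rangle=\mu^2/2d^2$. With $S_{11}=2/\pi\sigma$ and $S_{20}=S_{02}=-2\gamma/\pi\sigma$, the contribution to $C$ is

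$$S_{11}\langle\psi_1\psi_2\rangle+S_{20}\langle\psi^2\rangle=\frac{\mu^2\gamma}{\pi d^2\sigma}\big[(1-\beta^2)^2\gamma^2-1\big]. \tag{18}$$

We now add the three contributions, use $\mu=\lambda[1+O(1/d)]$, and write the sum in the OJK form,

$$C=\frac2\pi\sin^{-1}\big[\gamma(1+F)\big]. \tag{19}$$

An additive correction $\delta C$ contributes $\pi\sigma\,\delta C/2\gamma$ to $F$. The result, to all orders in $\lambda$, is

$$\boxed{F=\frac{\lambda^2\beta^2}{4d}+\frac1{d^2}\left[\frac{\lambda z^2\gamma^2}{1-\gamma^2}-\frac{\lambda^2}2\big(3z+1-\gamma^2\big)\right]+O(d^{-3}+\beta^2d^{-2}).} \tag{20}$$

Curvature-driven coarsening corresponds to $\lambda=1$. For $\beta=O(d^{-1/2})$, all the displayed terms are of order $d^{-2}$ and the error is $O(d^{-3})$.

### E. Special cases

*Equal times.* Here $\gamma^2=e^{-z}$. The coefficient of $d^{-2}$ in $F$ is analytic in $z$ and vanishes at $z=0$. Thus $1-C$ contains only odd powers of $r$, as required by Porod's law and the Tomita sum rule [12,13].

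For small $z$, $F\simeq(\lambda-2\lambda^2)z/d^2$. The slope of $C$ at the origin is proportional to the wall area per unit volume, $\rho$, so

$$\frac{\rho}{\rho_{\rm OJK}}=1+\frac{2\lambda^2-\lambda}{d^2}+O(d^{-3}). \tag{21}$$

At $\lambda=1$ the second-order term is twice as large as the first-order term, and has the opposite sign.

Comparisons with simulations usually rescale $r$ so that the slopes at the origin agree. Put $\tilde z=z(\rho/\rho_{\rm OJK})^2$. At $\lambda=1$,

$$\sin\frac{\pi C}2=e^{-\tilde z/2}\Big[1+\frac{G(\tilde z)}{d^2}+O(d^{-3})\Big],\qquad G(z)=\frac{z^2}{e^z-1}-\frac z2-\frac{1-e^{-z}}2. \tag{22}$$

The function $G$ is negative for all $z>0$. To see this, note that $2\sinh(z/2)>z$ implies

$$\frac{z^2}{e^z-1}<ze^{-z/2}<1-e^{-z}<z .$$

At small and large $z$, $G$ behaves as $-z^2/4$ and $-z/2$ respectively. In both limits this is half the first-order result, which is $z^2/(e^z-1)-z$.

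*Separated times.* For fixed $\beta\neq0$ and $\lambda=1$,

$$\frac{C}{C_0}=1+\frac1{4d}\Big(\frac{t_1-t_2}{t_1+t_2}\Big)^2+O(d^{-2}). \tag{23}$$

First-order theory gives $1+2\beta^2/d^2$ for this ratio, so it does not contain the leading correction.

*Distribution of the auxiliary field.* The counting of Sec. III B applies unchanged to any function $g$ of $M$ at one point. Appendix C gives $\langle\Phi_3\rangle=-\mu/d^2$, so that

$$\langle g(M)\rangle=\langle g(U)\rangle-\frac{\mu}{d^2}\langle g''''(U)\rangle+\frac{\mu^2}{4d^2}\langle g''(U)\rangle+O(d^{-3}).$$

The term in $g''$ only changes the variance. The variable $y=m/\langle m^2\rangle^{1/2}$ therefore has density

$$P(y)=\frac{e^{-y^2/2}}{\sqrt{2\pi}}\Big[1-\frac\lambda{d^2}(y^4-6y^2+3)+O(d^{-3})\Big]. \tag{24}$$

At $\lambda=1$ its excess kurtosis is $-24/d^2$.

### F. A check from the decay of wall area

Equation (20) can be tested against a property of Eq. (1) that played no part in its derivation. Let $v$ be the normal velocity of a wall, and let $\langle\cdot\rangle_w$ denote an average over wall area. Motion by curvature gives $d\rho/dt=-\rho\langle v^2\rangle_w$ [2]. Since $\rho\propto t^{-1/2}$, we have $\langle v^2\rangle_w=1/2t$ in every dimension.

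Two nearby space-time points lie in different phases when a wall passes between them. With $\delta t=t_1-t_2$, this gives

$$1-C\simeq2\rho\,\langle|\mathbf n\cdot\mathbf r-v\,\delta t|\rangle_w .$$

By isotropy, $u=\mathbf n\cdot\mathbf r/r$ is independent of $v$ and has density proportional to $(1-u^2)^{(d-3)/2}$. Expanding to second order in $\delta t$,

$$(1-C)^2\propto r^2+(d-1)\langle v^2\rangle_w\,\delta t^2\propto z+\tfrac12d\beta^2. \tag{25}$$

Thus $z$ and $\frac12d\beta^2$ must appear with equal coefficients when $d\beta^2\ll z\ll1$. In this range Eq. (20) gives

$$(1-C)^2\propto z\Big[1+\frac{4\lambda^2-2\lambda}{d^2}\Big]+\tfrac12d\beta^2\Big[1+\frac{2\lambda}{d^2}\Big]. \tag{26}$$

For nonzero $\lambda$ the coefficients agree precisely at the physical value $\lambda=1$. If the terms in $\lambda^2$ are omitted, they differ by $4/d^2$.

## IV. Discussion

We have reorganised the perturbation series of Ref. [10] as an expansion in $1/d$ at the physical coupling. Two facts make this possible. Independent wavevectors are nearly orthogonal in high dimensions, and every leg of the nonlinear term carries a derivative. Together they make diagrams with many lines small, as expressed by Eq. (12). The complete leading correction then comes from three diagrams, of which only one had been calculated.

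This answers the question raised in Ref. [10] about the higher orders. At equal times they preserve the power $1/d^2$ but change its coefficient. At a fixed ratio of the times they change the power itself. The difference arises because the self-energy is accumulated over the whole history of a mode. At equal times this only shifts the length scale at the order considered, whereas at separated times it compares $f$ at two different arguments.

The rescaled correlation function in Eq. (22) lies below the OJK curve, which is the direction indicated by simulations [4]. The distribution in Eq. (24) is flatter than a Gaussian near the origin. Yeung *et al.* [5] report a deviation of this kind, though for a differently defined auxiliary field. We do not claim that the leading term is numerically accurate for $d=2$ or $3$.

Two limitations remain. First, we have not proved that the formal series is asymptotic to the solution of Eq. (1). Second, $d$ is taken large before the late-time limit, so terms exponentially small in $d$ are not seen. Such terms may multiply logarithms of time and shift exponents, as they do in Mazenko's theory [9]. Equation (23) therefore makes no statement about the autocorrelation exponent at finite $d$. The next order in $1/d$ is a finite calculation, requiring diagrams with at most five lines.

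## Appendix A: The Vertices

Let $\chi$ be a fixed function with gradient $\mathbf g$ and Hessian $H$, in units of $\ell$. Define $\bar Q[\chi]=\langle Q[U+\chi]\rangle$. The Wick expansion is

$$Q[U+\chi]=\;:\!\bar Q[U+\chi]\!:,$$

where the colons act on the explicit factors of $U$. We may then set $\chi=\psi$.

At a given point, the Hessian of $U$ has zero mean and is independent of $\nabla U$. Hence $\bar Q=\langle n_in_j-\delta_{ij}/d\rangle H_{ij}$, where $\mathbf n$ is the direction of a Gaussian vector $\mathbf y$ with mean $\mathbf g$.

Take the covariance of $\mathbf y$ to be the identity, and use $y^{-2}=\int_0^\infty e^{-vy^2}dv$. The coefficient of $g_ig_j$ in $\langle n_in_j\rangle$ is

$$h=\int_0^\infty\frac{e^{-vg^2/(1+2v)}\,dv}{(1+2v)^{d/2+2}}=\frac12\int_0^1(1-u)^{d/2}e^{-ug^2/2}du=\sum_{j\ge0}\frac{(-g^2)^j}{(d+2)\cdots(d+2j+2)} .$$

Tracelessness fixes the coefficient of $\delta_{ij}$, so that

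$$\bar Q=h\,\big(\mathbf g\cdot H\cdot\mathbf g-g^2\operatorname{tr}H/d\big).$$

Replacing each derivative by $i\mathbf K$ gives Eq. (10).

The true variance of each component of $\nabla U$ is $\langle\kappa\rangle=1+O(d^{-2})$. This multiplies the $j$th vertex by $\langle\kappa\rangle^{-j-1}$, which affects neither the counting nor the terms retained.

## Appendix B: The Time Integrals

Start Eq. (2) at a time $t_0>0$ from the Gaussian field that diffusion has produced by then. Iterate with the diffusion Green's function and expand each $Q$ as in Appendix A.

Normalise each field by its OJK root-mean-square value. A propagator from $\tau$ to $\tau'$ is then $(\tau'/\tau)^{d/4}$ times a heat kernel, and each line is an OJK correlator.

The polynomial vertex factors and the separation $\mathbf r$ do not affect the exponential dependence on $d$. Without them, the wavevector integrals factorise over Cartesian components and give $W^d$, where $W$ depends only on the times. Call a propagator *fast* if at least three lines exit from the subtree that feeds it. We show that the dominant contribution comes from fast propagators of zero duration.

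*Equal observation times.* Let $\tau$ be the earliest vertex time, and consider a maximal connected cluster of vertices at that time. Suppose $n$ lines exit from it, with unscaled wavevectors $\mathbf q_i$ whose sum is $\mathbf K$. Lines within the cluster integrate to one. The remaining dependence on $\tau$ is

$$\tau^{(n-1)d/4}\exp\Big[-D\tau\Big(\sum_iq_i^2-K^2\Big)\Big].$$

The contribution of the cluster to $\tau\partial_\tau\ln W^d$ is therefore

$$\frac{(n-1)d}4-D\tau\Big\langle\sum_i\Big|\mathbf q_i-\frac{\mathbf K}n\Big|^2\Big\rangle+D\tau\Big(1-\frac1n\Big)\langle K^2\rangle .$$

Every line has both ends at times no earlier than $\tau$. The covariance matrix of the line wavevectors is thus at most $1/4D\tau$ times the identity, and the first two terms have a nonnegative sum. The derivative is positive for $n\ge3$ and zero for $n=1$.

Now raise the earliest vertex time continuously until it reaches the observation time, where $W=1$. This shows that $W\le1$, with equality exactly when all fast propagators have zero duration.

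*Unequal observation times.* Choose one line connecting the two sides, and write it as two heat kernels issuing from a common initial point. Continue these along the propagators to the observation points. The two resulting chains have total weight $\gamma$ times a probability distribution for the positions of their vertices.

The rest of the diagram is a contraction of side branches. By the Cauchy-Schwarz inequality it is bounded by the product of their norms. Each norm is at most one by the equal-time result, and is exponentially small unless the fast propagators in that branch have zero duration.

When they do, what remains is a product of OJK correlators between points of the chains. Its average is exponentially small unless each correlator joins points with no intervening diffusion. The diagram is therefore exponentially smaller than $\gamma$ unless the fast propagators on the chains also have zero duration.

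Laplace's method now expands each fast propagator about zero duration, which is the series inversion of Eq. (9). Propagators fed by a single line are not localised in time. They sum to the factor $e^{f(\kappa)}$, multiplied by a function of $\kappa t_0/t$. Order by order, this function tends to a constant as $t/t_0\to\infty$, and the constant is absorbed in the normalisation.

## Appendix C: The One-Vertex Diagram

Attach the vertex to point 1 and put $\theta=\theta_1$. Suppose $j$ of its three lines end at point 2. By Eq. (11), those lines have variance $\vartheta_v=\theta$ and mean $\mathbf m_v=i\theta^{1/2}\boldsymbol\zeta$. The others have $\vartheta_v=1$ and $\mathbf m_v=0$.

Up to terms of order $1/d$, Wick's theorem gives

$$\langle V\rangle=\sum_{\rm cyclic}(\mathbf m_1\!\cdot\mathbf m_3)(\mathbf m_2\!\cdot\mathbf m_3),\qquad
\frac{\langle Vs\rangle}d=\sum_{\rm permutations}\vartheta_1\vartheta_3\,\mathbf m_2\!\cdot\mathbf m_3,$$

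$$\frac{\langle Vs^2\rangle}{d^2}=2\vartheta_1\vartheta_2\vartheta_3(\vartheta_1+\vartheta_2+\vartheta_3).$$

In the second average, the triangle $(\mathbf k_1\!\cdot\mathbf k_2)(\mathbf k_2\!\cdot\mathbf k_3)(\mathbf k_3\!\cdot\mathbf k_1)$ cancels against the trace term. Equation (13) then gives $\langle\Phi_3\rangle=-\mu a_j/6d^2$, with

$$a_0=6,\quad a_1=2\theta(\theta+2),\quad a_2=2\theta^2(2\theta+1+z),\quad a_3=6\theta^4+6\theta^3z+3\theta^2z^2 .$$

We also need the averages $S_{ab}$. For $a,b\ge1$ they are derivatives of the bivariate Gaussian density at the origin. Those with $b=0$ follow from $\partial_\gamma S_{ab}=S_{a+1,b+1}$ and their vanishing at $\gamma=0$. Thus

$$S_{31}=S_{13}=-\frac2{\pi\sigma^3},\qquad S_{22}=\frac{2\gamma}{\pi\sigma^3},\qquad S_{40}=\frac{2\gamma(3-2\gamma^2)}{\pi\sigma^3}.$$

The diagram equals

$$-\frac\mu{6d^2}\sum_{j=0}^3\binom3j\gamma^ja_jS_{4-j,j}
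=\frac{2\mu\gamma}{\pi d^2\sigma^3}\Big\{\theta^2+2\theta-3+\gamma^2\Big[2-\theta^2-2\theta^3+\theta^4+\theta^2(\theta-1)z+\tfrac12\theta^2z^2\Big]\Big\}.$$

Attaching the vertex to point 2 replaces $\theta=1+\beta$ by $1-\beta$. The sum of the two terms is $\lambda C_1$, with $C_1$ given by Eq. (5).
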